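\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Stability for boundary actions of $\SL_n(\F_q{[t]})$]{Stability and instability for boundary actions of $\SL_n(\F_q[t])$}
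\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when the nonuniform lattice $\SL_n(\F_q[t])$, $n \ge 3$, acts topologically stably on the flag boundaries of its Euclidean building. For $n \ge 4$, every small $C^0$ perturbation of such an action is semi-conjugate to it, with no hypothesis on the cusp subgroups. For $n = 3$ this fails on every flag boundary, in contrast with the case of cocompact lattices. Both results hold for every $q$ and for all subgroups of finite index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Groups which act cocompactly on nonpositively curved spaces tend to act rigidly at infinity. Sullivan \cite{Sul85} proved that the action of a convex cocompact Kleinian group on its limit set survives small $C^1$ perturbations. Kapovich--Kim--Lee \cite{KKL19} proved a Lipschitz version of this result which also covers uniform lattices acting on flag manifolds.

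When a perturbation is only $C^0$-small, one cannot hope for a conjugacy. One asks instead for \emph{topological stability}, meaning that the perturbed action factors onto the original one. After work of Bowden--Mann \cite{BM22} and Mann--Manning \cite{MM23}, Mann--Manning--Weisman \cite{MMW22} established this for the boundary action of every hyperbolic group. In higher rank it is due to Connell--Islam--Nguyen--Spatzier \cite{CINS23} for uniform lattices in real semisimple groups, and to Nguyen--Weisman \cite{NW26} for cocompact lattices in Euclidean buildings; see also \cite{Kim26}.

Nonuniform lattices are harder. In rank one, a stability theorem holds for perturbations which are controlled on the cusp subgroups \cite{MMW24}. Nguyen--Weisman \cite[Section 1.1]{NW26} point out that for nonuniform lattices in higher-rank buildings no $C^0$ stability result was known, even of this relative kind.

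In this paper we settle the problem for the most basic family of such lattices, the groups $\SL_n(\F_q[t])$. The answer depends on the rank. In rank at least three, stability holds without any condition on the cusps. In rank two it fails.

\subsubsection*{Locating a point from a cusp}

In the cocompact case, one recovers a boundary point from a perturbed action by following a sequence of group elements which expand more and more near that point. At a rational flag of a nonuniform lattice there is no such sequence.

Our approach is to work with an entire cusp subgroup at once. The stabilizer of a rational subspace $C$ acts by affine maps on the chart of subspaces transverse to $C$. We show that this affine action already singles out one point of the chart. We then have to prove that different cusps select the same point. Both steps need $n \ge 4$, and the Grassmannian of $2$-planes in $4$-space needs an argument of its own.

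\subsection{Main definition}

Throughout the paper, $q$ is a prime power, $n \ge 3$, and
\[
  A = \F_q[t], \qquad K = \F_q((t^{-1})), \qquad \Gamma = \SL_n(A).
\]
The group $\Gamma$ is a nonuniform lattice in $\SL_n(K)$. A \emph{flag boundary} $M$ is the space of all flags $V_1 \subset \dots \subset V_r$ in $K^n$ with prescribed dimensions $0 < k_1 < \dots < k_r < n$, where $r \ge 1$. Equivalently, $M$ is the space of simplices of one type in the visual boundary of the building of $\SL_n(K)$. It is a Cantor set, and we give it a natural ultrametric $d$ in Section~\ref{sec:background}.

\begin{definition}
Let $\Gamma'$ be a subgroup of $\Gamma$. Its action on $M$ is \emph{topologically stable} if, for every $\eps > 0$, the standard action has a neighborhood in $\Hom(\Gamma', \Homeo(M))$ with the following property. For each $\rho$ in this neighborhood there is a continuous surjection $\phi: M \to M$ such that
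\begin{equation}\label{eq:semiconj}
  \phi(\rho(\gamma)x) = \gamma\,\phi(x) \qquad \text{for all } \gamma \in \Gamma',\ x \in M,
\end{equation}
and $d(\phi(x), x) \le \eps$ for all $x$.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\Gamma'$ be a finite-index subgroup of $\SL_n(\F_q[t])$, and let $M$ be any flag boundary.
\begin{enumerate}
\item If $n \ge 4$, then the action of $\Gamma'$ on $M$ is topologically stable.
\item If $n = 3$, then every neighborhood of the standard action contains an action $\rho$ for which no continuous map $\phi: M \to M$ satisfies \eqref{eq:semiconj}.
\end{enumerate}
\end{theorem}

Part (1) is a consequence of a shadowing theorem. For an integer $R \ge 1$, let $S_R$ be the finite set of $s \in \Gamma$ such that all entries of $s$ and $s^{-1}$ have degree at most $R$. An \emph{$R$-pseudo-orbit} is a map $y: \Gamma \to M$ satisfying
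\[
  d(y(s\gamma), s\,y(\gamma)) \le q^{-R} \qquad \text{for all } s \in S_R,\ \gamma \in \Gamma.
\]

\begin{theorem}\label{thm:shadowing}
Let $n \ge 4$. For every flag boundary $M$ and every $\eps > 0$ there is an $R$ such that each $R$-pseudo-orbit $y$ admits a point $x \in M$ with $d(y(\gamma), \gamma x) \le \eps$ for all $\gamma \in \Gamma$.
\end{theorem}

We can also express the dichotomy in the language of symbolic dynamics.

\begin{cor}\label{cor:sft}
For $n \ge 3$, the action of $\SL_n(\F_q[t])$ on any flag boundary is conjugate to a minimal subshift. This subshift has finite type if and only if $n \ge 4$.
\end{cor}

\begin{remark}
For $n \ge 3$, the group $\SL_n(\F_q[t])$ is finitely presented exactly when $n \ge 4$, by Behr \cite{Beh79} and Rehmann--Soul\'e \cite{RS76}. The threshold in Theorem~\ref{thm:main} is the same, although our proofs use neither result. The instability for $n = 3$ comes instead from the stabilizer of two rational points of $\P^2(K)$, which is an infinite locally finite group.
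\end{remark}

\subsection{Comparison with earlier work}

The closest result is the theorem of Nguyen--Weisman \cite{NW26}, which gives stability on all flag boundaries for every cocompact lattice in a locally compact Euclidean building. Theorem~\ref{thm:main}(2) shows that ``cocompact'' cannot be deleted from their statement, even in higher rank. We do not use their codings.

Several of our tools are borrowed. The passage from shadowing and expansiveness to stability is Walters's argument \cite{Wal78}, in the form given for group actions by Chung--Lee \cite{CL18}. Lemma~\ref{lem:reduction} is a function field version of a theorem of Margulis on torus orbits, from the appendix of \cite{TW03}. The induction in Section~\ref{sec:gluing} is in the spirit of the descending link arguments used for finiteness properties of arithmetic groups, as in \cite{BKW13}. The use of commuting hyperbolic elements in Section~\ref{sec:quadric} is familiar from the rigidity theory of actions on tori \cite{Hur92}, and the rays built in that section come from a simple instance of Schmidt's game \cite{Sch66}.

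\subsection{Further questions}

Our results concern $\SL_n(\F_q[t])$ and its finite-index subgroups. We do not treat other root systems, other function fields, or lattices in real Lie groups. It would be interesting to know whether every irreducible nonuniform arithmetic lattice acting on a building of dimension at least three is topologically stable at infinity.

\subsection{Outline of the paper}

Section~\ref{sec:background} contains background, and Section~\ref{sec:pseudo} relates perturbations to pseudo-orbits. We prove Theorem~\ref{thm:main}(2) in Section~\ref{sec:ranktwo}. Section~\ref{sec:gluing} develops our main technical tool, a local-to-global principle for $\SL_m(A)$ with $m \ge 3$. In Section~\ref{sec:tracking} we use it to prove shadowing for all Grassmannians except $\Gr_2(K^4)$, which is the subject of Section~\ref{sec:quadric}. We finish the proofs in Section~\ref{sec:stability}.

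\section{Notation and background}\label{sec:background}

\subsection{Metrics and charts}

Let $\cO = \F_q[[t^{-1}]]$, and normalize the absolute value on $K$ by $|t| = q$. Then $K = A \oplus t^{-1}\cO$, and nonzero elements of $A$ have absolute value at least $1$. We use the maximum norm $\|\cdot\|$ on vectors, matrices and exterior powers. Elementary matrices are written $e_{ij}(a)$. Since $A$ is Euclidean and $[e_{ij}(a), e_{jl}(b)] = e_{il}(ab)$, the set $S_1$ generates $\Gamma$.

Projective space carries the ultrametric
\[
  d([v],[w]) = \frac{\|v \wedge w\|}{\|v\|\,\|w\|}.
\]
We metrize $\Gr_k = \Gr_k(K^n)$ by the Pl\"ucker embedding, and flag boundaries by taking the maximum over the subspaces in a flag. The finite group $\SL_n(\F_q)$ acts by isometries. The map $V \mapsto V^\perp$ is an isometry $\Gr_k \to \Gr_{n-k}$ which intertwines $\gamma$ with its inverse transpose. We refer to this as \emph{duality}.

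A subspace is \emph{rational} if it is spanned by vectors of $A^n$. Rational flags of a given type are dense, and they form one $\Gamma$-orbit because $A$ is a principal ideal domain.

Let $m = n-k$. For an $m$-plane $C$, let $M_C \subset \Gr_k$ be the open set of $k$-planes transverse to $C$. For $C_0 = 0 \oplus K^m$, we identify $M_{C_0}$ with $\Mat_{m \times k}(K)$ by taking graphs, and we set
\[
  B = \{X \in \Mat_{m \times k}(K) : \|X\| \le 1\} \subset \Gr_k.
\]
On $B$ we have $d(X,X') = \|X - X'\|$, and any point at distance less than $1$ from $B$ lies in $B$. The $\SL_n(\F_q)$-translates of $B$ cover $\Gr_k$. Every point of $M_{C_0}$ can be moved into $B$ by a translation $X \mapsto X + b$ with $b \in \Mat_{m\times k}(A)$, and these translations belong to $\Gamma$.

\begin{lem}\label{lem:minimal}
A finite-index subgroup $\Gamma' < \Gamma$ acts minimally on every flag boundary.
\end{lem}

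\begin{proof}
It suffices to consider complete flags, and to show that the closure of $\Gamma' x$ contains every rational flag $F$ opposite to $x$. After conjugating, $F$ is the standard flag. Let $F^-$ be the standard opposite flag, $\mathcal N$ the upper unitriangular group, and $a = \mathrm{diag}(t^n, \dots, t)$. As $\mathcal N(A)$ is Zariski dense in $\mathcal N$, there is $u \in \mathcal N(A)$ with $uF^-$ opposite to $F^-$. Put $u_j = a^j u a^{-j} \in \mathcal N(A)$. For any $v \in \mathcal N(K)$,
\[
  u_j v F^- = a^j u (a^{-j} v a^j) F^- \longrightarrow F.
\]
Infinitely many $u_j$ lie in one coset $\Gamma' f$ with $f \in \mathcal N(A)$. Since $f^{-1}x \in \mathcal N(K)F^-$, we get $u_j f^{-1} x \to F$.
\end{proof}

\subsection{Types of $\cO$-lattices}

By the Birkhoff--Grothendieck decomposition (see \cite{HM82}), every $\cO$-lattice $\Lambda \subset K^m$ can be written
\begin{equation}\label{eq:birkhoff}
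  \Lambda = \bigoplus_{i=1}^m t^{-d_i}\cO\, w_i, \qquad d_1 \ge \dots \ge d_m,
\end{equation}
where $(w_i)$ is an $A$-basis of $A^m$. The numbers $q^{d_i}$ are the successive minima of $A^m$ for the norm with unit ball $\Lambda$. So the \emph{type} $(d_1, \dots, d_m)$ depends only on $\Lambda$, and enlarging $\Lambda$ does not increase any $d_i$.

The vectors $f_i = t^{1-d_i}w_i$ give an $\F_q$-basis of $t\Lambda/\Lambda$. The \emph{pivot} of a nonzero vector in this space is the index of its first nonzero coordinate. The pivots of a subspace $U$ are those of its nonzero vectors. We write $\Lambda + U$ for the preimage of $U$ in $t\Lambda$.

\begin{lem}\label{lem:pivot}
Up to reordering, the type of $\Lambda + U$ is obtained from the type of $\Lambda$ by subtracting $1$ from $d_i$ for each pivot $i$ of $U$.
\end{lem}

\begin{proof}
Replacing $f_i$ by $cf_i + \sum_{j > i} c_j f_j$, with coefficients in $\F_q$ and $c \ne 0$, amounts to replacing $w_i$ by $cw_i + \sum_{j>i} c_j t^{d_i - d_j} w_j$. This gives another decomposition \eqref{eq:birkhoff}. After such \emph{triangular changes of basis}, $U$ is spanned by the $f_i$ with $i$ a pivot, and the claim is clear.
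\end{proof}

\subsection{Expansiveness}

\begin{lem}\label{lem:reduction}
There is a compact set $\mathcal C \subset \GL_n(K)$ with the following property. Let $0 < j < n$, and let $\cL$ be a nonempty family of $\cO$-lattices in $K^n$. Suppose that for each $\Lambda \in \cL$, every subspace of codimension $j$ in $t\Lambda/\Lambda$ has a complement $U$ with $\Lambda + U \in \cL$. Then there are $\Lambda \in \cL$, $\gamma \in \Gamma$ and $r \in \Z$ such that $t^r\gamma$ takes each $\cO$-basis of $\Lambda$ to the columns of an element of $\mathcal C$.
\end{lem}

\begin{proof}
Let $\bar d$ be the mean of the $d_i$. Choose $\Lambda \in \cL$ minimizing $\sum_i (d_i - \bar d)^2$, which is a nonnegative element of $\frac1n\Z$. Apply the hypothesis to $\langle f_{j+1}, \dots, f_n\rangle$. By Lemma~\ref{lem:pivot}, passing to $\Lambda + U$ changes the sum by $j(n-j)/n - 2\sigma$, where
\[
  \sigma = \sum_{i \le j}(d_i - \bar d) = \frac1n \sum_{i \le j < l}(d_i - d_l) \ge \frac{d_1 - d_n}{n}.
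\]
Minimality gives $d_1 - d_n \le n^2$. Now take $\gamma$ sending each $w_i$ to an $\F_q^\times$-multiple of $e_i$, and $r = d_n$.
\end{proof}

\begin{cor}\label{cor:expansive}
There is $\eps_0 > 0$ such that:
\begin{enumerate}
\item If $V \in \Gr_k$ and $W \in \Gr_l$ with $k \le l$, and every pair $(\gamma V, \gamma W)$ with $\gamma \in \Gamma$ is within $\eps_0$ of a pair $(V',W')$ satisfying $V' \subseteq W'$, then $V \subseteq W$. In particular, two flags $x,x'$ with $d(\gamma x, \gamma x') \le \eps_0$ for all $\gamma$ are equal.
\item If $n = 4$ and the $\Gamma$-orbit of $[\omega] \in \P(\bigwedge^2 K^4)$ stays within $\eps_0$ of $\Gr_2$, then $[\omega] \in \Gr_2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $V \not\subseteq W$, choose a basis $(v_i)$ of $K^n$ with $v_1 \in V$ and $W \subseteq \langle v_2, \dots, v_n\rangle$. The $\cO$-lattices which are diagonal in this basis satisfy the hypothesis of Lemma~\ref{lem:reduction} with $j = 1$. So for some $\gamma \in \Gamma$ and $g \in \mathcal C$ we have $ge_1 \in \gamma V$ and $\gamma W \subseteq g\langle e_2, \dots, e_n\rangle$. As $g$ ranges over $\mathcal C$, such pairs of subspaces form a compact set containing no nested pair.

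(2) Suppose $\omega$ is not decomposable. Let $\cL$ consist of the $\cO$-lattices having a basis $(v_i)$ with $[\omega] = [v_1 \wedge v_2 + v_3 \wedge v_4]$. For $\Lambda \in \cL$ the space $t\Lambda/\Lambda$ is symplectic, with symplectic basis $(tv_i)$. If $U$ is Lagrangian, we can change basis by $\Sp_4(\F_q)$ so that $U = \langle tv_1, tv_3\rangle$, and so $\Lambda + U \in \cL$.

Every plane has a Lagrangian complement. This is standard for a Lagrangian plane, and a nondegenerate plane can be taken to be $\langle tv_1, tv_2\rangle$, with complement $\langle tv_3 + tv_1, tv_4 - tv_2\rangle$. So Lemma~\ref{lem:reduction} applies with $j = 2$. It puts some $\gamma[\omega]$ in the compact set $\mathcal C\,[e_1 \wedge e_2 + e_3 \wedge e_4]$, which is disjoint from $\Gr_2$.
\end{proof}

\section{Pseudo-orbits and perturbations}\label{sec:pseudo}

Fix a flag boundary $M$ and a finite-index subgroup $\Gamma' < \Gamma$. Let $Y_R \subset M^\Gamma$ be the compact space of $R$-pseudo-orbits. The group $\Gamma$ acts on $Y_R$ by
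\[
  (g \cdot y)(\gamma) = y(\gamma g).
\]
Each $x \in M$ gives a true orbit $y_x(\gamma) = \gamma x$, and $g \cdot y_x = y_{gx}$.

\begin{prop}\label{prop:walters}
If the conclusion of Theorem~\ref{thm:shadowing} holds for $M$, then the action of $\Gamma'$ on $M$ is topologically stable.
\end{prop}

\begin{proof}
Let $\eps \le \eps_0$, and let $R$ be as in Theorem~\ref{thm:shadowing}. Write $\Gamma = \bigsqcup_i g_i\Gamma'$ with $g_1 = 1$. For an action $\rho$ of $\Gamma'$ and $p \in M$, define $y^p(g_i\gamma) = g_i\rho(\gamma)p$. If $s \in S_R$ and $sg_i = g_j\gamma'$, then
\[
  y^p(sg_i\gamma) = g_j\rho(\gamma')\rho(\gamma)p, \qquad s\,y^p(g_i\gamma) = g_j\gamma'\rho(\gamma)p.
\]
Only finitely many $\gamma'$ occur. So if $\rho$ is close enough to the standard action, every $y^p$ lies in $Y_R$.

Let $\phi(p)$ be a point whose orbit stays within $\eps$ of $y^p$. It is unique by Corollary~\ref{cor:expansive} and the ultrametric inequality. Uniqueness implies that $\phi$ has closed graph, so it is continuous. Since $y^{\rho(g)p} = g \cdot y^p$ for $g \in \Gamma'$, uniqueness also gives \eqref{eq:semiconj}. We have $d(\phi(p),p) \le \eps$ by construction, and $\phi$ is onto by Lemma~\ref{lem:minimal}.
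\end{proof}

In the other direction, the space of all pseudo-orbits is itself a perturbation.

\begin{prop}\label{prop:universal}
The action of $\Gamma$ on $Y_R$ is conjugate to an action $\rho_R$ on $M$ with $d(\rho_R(s)p, sp) \le q^{-R}$ for all $s \in S_R$ and $p \in M$.
\end{prop}

\begin{proof}
A sufficiently small change in the value $y(1)$ keeps $y$ in $Y_R$, by the ultrametric inequality. So $Y_R$ has no isolated points, and it is a Cantor set. The map $y \mapsto y(1)$ is onto $M$.

Choose $\delta > 0$ so that each $s \in S_R$ takes $\delta$-close points to $q^{-R}$-close points, and partition $M$ into closed balls of radius $\delta$. Each ball and its preimage in $Y_R$ are Cantor sets. Hence there is a homeomorphism $\theta: Y_R \to M$ with $d(\theta(y), y(1)) \le \delta$ for all $y$. For $s \in S_R$, consecutive points in the list
\[
  \theta(s \cdot y), \quad y(s), \quad s\,y(1), \quad s\,\theta(y)
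\]
are within $q^{-R}$ of each other. So we may conjugate by $\theta$.
\end{proof}

\section{Instability in rank two}\label{sec:ranktwo}

In this section $n = 3$. By duality, we may assume that $M$ is either $\P^2(K)$ or the space of complete flags. For $i = 1,2$, let $x_i \in M$ be the point $[e_i]$ in the first case, and the flag $[e_i] \subset \langle e_1, e_2\rangle$ in the second. The idea is to build a pseudo-orbit which follows $x_1$ on one part of $\Gamma$ and $x_2$ on the rest.

For $\gamma \in \Gamma$, write $c_1,c_2,c_3$ for the columns of $\gamma$, and $r_1,r_2,r_3$ for the rows of $\gamma^{-1}$. Since $\det\gamma = 1$,
\begin{equation}\label{eq:cofactor}
  d(\gamma x_1, \gamma x_2) = \frac{\|r_3\|}{\|c_1\|\,\|c_2\|}, \qquad \|r_1 \wedge r_3\| = \|c_2\|.
\end{equation}
Fix $R$, and choose $\delta \in (0,1)$ so that each $s \in S_R$ takes $\delta$-close points to $q^{-R}$-close points. Set
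\[
  T = q^R/\delta, \qquad \Theta = \{\gamma \in \Gamma : \|r_1\| \le T\|r_3\|\}.
\]

\begin{lem}\label{lem:theta}
If $\gamma \in \Theta$ and $d(\gamma x_1, \gamma x_2) \ge \delta$, then $S_R\gamma \subset \Theta$.
\end{lem}

\begin{proof}
Choose $\alpha \in K$ so that $r_1 - \alpha r_3$ vanishes in a coordinate where $r_3$ is largest. By \eqref{eq:cofactor}, and since $\|c_1\| \ge 1$,
\[
  \|r_1 - \alpha r_3\| = \frac{\|r_1 \wedge r_3\|}{\|r_3\|} \le \frac1\delta.
\]
As $\|r_3\| \ge 1$ and $\gamma \in \Theta$, it follows that $|\alpha| \le T$. For $s \in S_R$, the rows of $(s\gamma)^{-1}$ are the vectors $r_is^{-1}$, and
\[
  \|r_1s^{-1}\| \le \max\big(T\|r_3s^{-1}\|,\ q^R/\delta\big) = T\|r_3s^{-1}\|. \qedhere
\]
\end{proof}

Define $y(\gamma) = \gamma x_1$ for $\gamma \in \Theta$, and $y(\gamma) = \gamma x_2$ otherwise. If exactly one of $\gamma$ and $s\gamma$ lies in $\Theta$, with $s \in S_R$, then by the lemma that element takes $x_1,x_2$ to $\delta$-close points. Therefore $y \in Y_R$.

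\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The actions $\rho_R$ of Proposition~\ref{prop:universal} converge to the standard action as $R \to \infty$. Since $M$ maps equivariantly to $\P^2(K)$, it suffices to show that there is no continuous $\Gamma'$-equivariant map $\phi: Y_R \to \P^2(K)$. Suppose that $\phi$ is one. Note that $\Gamma'$ contains elements $e_{ij}(a)$ with $|a|$ arbitrarily large, for all $i \ne j$.

The point $x_1$ is fixed by all $e_{12}(a)$ and $e_{13}(a)$, so $\phi(y_{x_1}) = [e_1]$. In the same way $\phi(y_{x_2}) = [e_2]$. Right multiplication by $e_{23}(a)$ preserves $\Theta$, and $e_{23}(a)$ fixes $x_1$ and $x_2$. So this element fixes $y$, and the point $z = \phi(y)$ must lie on the line $\P\langle e_1,e_2\rangle$.

By uniform continuity, there is a finite set $W \subset \Gamma$ such that pseudo-orbits which agree on $W$ have $\phi$-images at distance less than $1$. Thus, for $\gamma \in \Gamma'$,
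\begin{align*}
  W\gamma \subset \Theta &\implies d(\gamma z, \gamma[e_1]) < 1,\\
  W\gamma \cap \Theta = \emptyset &\implies d(\gamma z, \gamma[e_2]) < 1.
\end{align*}
Take $\gamma = e_{32}(b) \in \Gamma'$ with $|b| \ge \|w\|\,\|w^{-1}\|$ for all $w \in W$. Then $r_1 = (1,0,0)$ and $r_3 = (0,-b,1)$, so
\[
  \|r_1w^{-1}\| \le \|w^{-1}\| \le |b|/\|w\| \le \|r_3w^{-1}\| \qquad (w \in W).
\]
Hence $W\gamma \subset \Theta$. Next take $\gamma' = \gamma e_{13}(a) \in \Gamma'$ with $|a| > T$. This replaces $r_1$ by $r_1 - ar_3$, and $\|(r_1 - ar_3)w^{-1}\| = |a|\,\|r_3w^{-1}\|$. Hence $W\gamma' \cap \Theta = \emptyset$.

Since $e_{13}(a)$ fixes both $z$ and $[e_2]$, the point $\gamma z$ is at distance less than $1$ from each of $\gamma[e_1] = [e_1]$ and $\gamma[e_2] = [e_2 + be_3]$. These two points are at distance $1$, which contradicts the ultrametric inequality.
\end{proof}

\section{A local-to-global principle}\label{sec:gluing}

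In this section we fix $m \ge 3$ and $k \ge 1$. For $z,z' \in \Mat_{m \times k}(K)$ and an $\cO$-lattice $\Lambda \subset K^m$, we write $z \equiv z' \pmod \Lambda$ if all columns of $z - z'$ lie in $\Lambda$. We call an $\cO$-lattice \emph{basic} if its type is $(0,\dots,0)$. The basic lattices are the translates of $\cO^m$ under $\SL_m(A)$.

\begin{prop}\label{prop:gluing}
Suppose that for each basic lattice $L$ we are given a set $Z(L) \subset \Mat_{m \times k}(K)$, which is a union of classes modulo $L$. Assume:
\begin{enumerate}
\item[(Z1)] If $z,z' \in Z(L)$ are congruent modulo $t^3L$, then they are congruent modulo $L$.
\item[(Z2)] Each $z \in Z(L)$ is congruent modulo $L$ to an element which lies in $Z(L')$ for every basic $L' \supset t^{-3}L$.
\end{enumerate}
Then each $z \in Z(L)$ is congruent modulo $L$ to an element which lies in $Z(L')$ for every basic $L'$.
\end{prop}

\subsection{Small lattices}

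Call an $\cO$-lattice \emph{small} if all entries of its type are nonnegative, or equivalently if it is contained in a basic lattice. A small lattice is the intersection of the basic lattices containing it. Indeed, in the notation of \eqref{eq:birkhoff}, it is cut out by $\bigoplus_l \cO w_l$ together with the lattices obtained from this one by replacing a single $w_i$ with $w_i + t^{d_i}w_j$, where $j \ne i$.

For small $\Lambda$, let $Z(\Lambda)$ be the intersection of the sets $Z(L)$ over all basic $L \supset \Lambda$. This is a union of classes modulo $\Lambda$, and $Z(\Lambda) \subset Z(\Lambda')$ whenever $\Lambda \subset \Lambda'$ are small. By (Z1) and the previous paragraph,
\begin{equation}\label{eq:sep}
  z,z' \in Z(\Lambda),\quad z \equiv z' \pmod{t^3\Lambda} \quad\implies\quad z \equiv z' \pmod \Lambda.
\end{equation}

We say that a small lattice $\Lambda$ is \emph{good} if, for every small $\Lambda' \supset \Lambda$, each element of $Z(\Lambda')$ is congruent modulo $\Lambda'$ to an element of $Z(\Lambda)$.

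\begin{lem}\label{lem:good}
Every small lattice is good.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}, assuming Lemma~\ref{lem:good}]
Starting from $z_0 = z$, choose $z_j \in Z(t^{-j}L)$ with $z_{j+1} \equiv z_j \pmod{t^{-j}L}$. The limit lies in every $Z(t^{-j}L)$, and each basic lattice contains some $t^{-j}L$.
\end{proof}

\subsection{Linked lines}

Let $\Lambda$ be small. A line $\lambda \subset t\Lambda/\Lambda$ is \emph{admissible} if $\Lambda + \lambda$ is small, and then we write $Z_\lambda = Z(\Lambda + \lambda)$. Distinct admissible lines $\lambda,\mu$ are \emph{linked} if each element of $Z_\lambda$ is congruent modulo $\Lambda + \lambda + \mu$ to an element of $Z_\mu$, and vice versa.

\begin{lem}\label{lem:linked}
Let $\lambda,\mu,\nu$ be distinct admissible lines.
\begin{enumerate}
\item[(a)] If $\Lambda + \lambda$ and $\Lambda + \mu$ are good and $\Lambda + \lambda + \mu$ is small, then $\lambda$ and $\mu$ are linked.
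\item[(b)] If $\lambda$ and $\mu$ are linked, then each element of $Z_\lambda$ is congruent modulo $\Lambda + \lambda$ to an element of $Z_\lambda \cap Z_\mu$.
\item[(c)] If $\lambda,\mu,\nu$ are linearly independent and $\nu$ is linked to both $\lambda$ and $\mu$, then $Z_\lambda \cap Z_\mu \subset Z_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $Z_\lambda$ and $Z_\mu$ lie in $Z(\Lambda + \lambda + \mu)$. Part (b) holds because a class modulo $\Lambda + \lambda$ meets a class modulo $\Lambda + \mu$ as soon as the two agree modulo the sum.

For (c), let $z \in Z_\lambda \cap Z_\mu$. There are $z_1,z_2 \in Z_\nu$, congruent to $z$ modulo $\Lambda + \lambda + \nu$ and $\Lambda + \mu + \nu$ respectively. Then $z_1 \equiv z_2 \pmod{t\Lambda}$, so $z_1 \equiv z_2 \pmod{\Lambda + \nu}$ by \eqref{eq:sep}. Thus $z_1$ is congruent to $z$ modulo
\[
  (\Lambda + \lambda + \nu) \cap (\Lambda + \mu + \nu) = \Lambda + \nu,
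\]
and $z \in Z_\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
We use induction on the type $(d_1, \dots, d_m)$ of $\Lambda$, in the lexicographic order.

Suppose first that $\sum d_i \le 3$. Let $\Lambda' \supset \Lambda$ be small, let $z \in Z(\Lambda')$, and choose a basic $L \supset \Lambda'$. The index of $\Lambda$ in $L$ is $q^{\sum d_i}$, so $t^{-3}L \subset \Lambda$. By (Z2) there is $z' \in Z(\Lambda)$ with $z' \equiv z \pmod L$. As $L \subset t^3\Lambda'$, we get $z' \equiv z \pmod{\Lambda'}$ from \eqref{eq:sep}.

Now suppose $\sum d_i \ge 4$. For admissible $\lambda$, the lattice $\Lambda + \lambda$ is good by induction. Every small lattice properly containing $\Lambda$ contains one of these. It therefore suffices to prove the following: \emph{given an admissible $\lambda$ and $z \in Z_\lambda$, we can change $z$ modulo $\Lambda + \lambda$ so that the set}
\[
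  \cG = \{\kappa \text{ admissible} : z \in Z_\kappa\}
\]
\emph{contains every admissible line.}

Let $\pi$ be the projection of $t\Lambda/\Lambda$ onto the coordinates $i$ with $d_i \ge 1$. By Lemma~\ref{lem:pivot}, $\Lambda + U$ is small exactly when $\pi$ is injective on $U$. In particular, admissible lines with different images under $\pi$ are linked. We will also use the fact that, given three independent lines, any line is independent of some two of them.

Since $\sum d_i \ge 4$, at least one of the next three cases applies.

\smallskip\noindent\emph{Case 1: $d_3 \ge 1$.}
Choose $\mu,\nu$ so that $\pi(\lambda),\pi(\mu),\pi(\nu)$ are independent. By Lemma~\ref{lem:linked}(b) and (c), we can arrange that $\lambda,\mu,\nu \in \cG$. The image of any admissible line is independent of two of these three images, so the line lies in $\cG$ by (c).

\smallskip\noindent\emph{Case 2: $d_1 \ge d_2 + 2$.}
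Call a line \emph{principal} if its pivot is $1$. Principal lines are admissible, and they span $t\Lambda/\Lambda$. We claim that a principal line $\mu$ is linked to every other admissible line $\nu$.

We only need to consider the case $\pi(\mu) = \pi(\nu)$. After a triangular change of basis, $\mu = \langle f_1\rangle$ and $\nu = \langle f_1 + f_i\rangle$ with $d_i = 0$. Choose $j \notin \{1,i\}$, and let $\Lambda^- \subset \Lambda$ be obtained by replacing $d_j$ with $d_j + 1$ in \eqref{eq:birkhoff}. In $t\Lambda^-/\Lambda^-$, consider the lines
\[
  \tilde\mu = \langle f_1\rangle, \qquad \tilde\nu = \langle f_1 + f_i + t^{-1}f_j\rangle.
\]
When the exponents of $\Lambda^-$ are put in decreasing order, the index $1$ comes first and $j$ comes before $i$. So by Lemma~\ref{lem:pivot}, the lattices $\Lambda^- + \tilde\mu$ and $\Lambda^- + \tilde\nu$ are small with largest exponent $d_1 - 1$, hence good. Their sum is small as well, since the pivots of $\tilde\mu + \tilde\nu$ are $1$ and $j$. Thus $\tilde\mu$ and $\tilde\nu$ are linked.

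We have $\Lambda^- + \tilde\mu \subset \Lambda + \mu$ and $\Lambda^- + \tilde\nu \subset \Lambda + \nu$. So an element of $Z_\mu$ can first be moved into $Z(\Lambda^- + \tilde\mu)$, by goodness, and then into $Z(\Lambda^- + \tilde\nu) \subset Z_\nu$, without changing its class modulo $\Lambda + \mu + \nu$. The same holds with $\mu$ and $\nu$ exchanged, which proves the claim.

Now choose principal lines $\mu,\nu$ with $\lambda,\mu,\nu$ independent. By Lemma~\ref{lem:linked}(b) and (c), we can arrange that all three lie in $\cG$. By the claim and (c), $\cG$ contains every principal line. In particular it contains three independent principal lines, and so it contains every admissible line.

\smallskip\noindent\emph{Case 3: $d_2 \ge 2$ and $d_3 = 0$.}
After a triangular change of basis, $\lambda$ lies in the plane $\Pi = \langle f_1,f_2\rangle$. Let $\mu,\nu$ be two other lines in $\Pi$. Let $\Lambda^- \subset \Lambda$ be obtained by replacing $d_3 = 0$ with $1$. Write generators of $\lambda,\mu,\nu$ as combinations of $f_1$ and $f_2$, and add $t^{-1}f_3$ to the third. These vectors span independent lines $\tilde\lambda,\tilde\mu,\tilde\nu$ in $t\Lambda^-/\Lambda^-$.

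Adding one of these lines to $\Lambda^-$ gives a lattice whose type is $(d_1 - 1, d_2, 1, 0, \dots)$ or $(d_1, d_2 - 1, 1, 0, \dots)$, up to order. As $d_2 \ge 2$, both types precede that of $\Lambda$, so these lattices are good. Adding two of the lines gives a sublattice of $\Lambda + \Pi$, which is small. Hence the three lines are pairwise linked. By goodness of $\Lambda^- + \tilde\lambda$ and Lemma~\ref{lem:linked}(b) and (c), we can change $z$ modulo $\Lambda + \lambda$ so that it lies in
\[
  Z(\Lambda^- + \tilde\lambda) \cap Z(\Lambda^- + \tilde\mu) \cap Z(\Lambda^- + \tilde\nu) \subset Z_\lambda \cap Z_\mu \cap Z_\nu.
\]

An admissible line outside $\Pi$ is linked to at least two of $\lambda,\mu,\nu$ and is independent of them, so it lies in $\cG$. Finally, let $\kappa \ne \lambda$ be a line in $\Pi$. Choose $\lambda' \not\subset \Pi$ with $\pi(\lambda') = \pi(\lambda)$. Then $\kappa$ is linked to the lines $\lambda,\lambda' \in \cG$ and is independent of them, so $\kappa \in \cG$.
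\end{proof}

\section{Tracking along cusps}\label{sec:tracking}

For the rest of the paper $n \ge 4$. In this section and the next we take $M = \Gr_k$. By duality we may assume that $m = n - k \ge k$. Then either $m \ge 3$ or $m = k = 2$.

For a rational $m$-plane $C$ we define a subgroup $\Gamma_C$ of its stabilizer in $\Gamma$. If $m \ge 3$, it consists of the elements acting trivially on $K^n/C$. If $m = k = 2$, it consists of the elements with determinant $1$ on $C$. In the chart $M_{C_0}$, the group $\Gamma_{C_0}$ acts by the affine maps
\[
  X \mapsto gX + b \quad (m \ge 3), \qquad\qquad X \mapsto gXg'^{-1} + b \quad (m = k = 2),
\]
where $g,g' \in \SL_m(A)$ and $b \in \Mat_{m \times k}(A)$.

\subsection{Tracking sequences}

To avoid bookkeeping of constants we argue with sequences. Below, $y_N$ always denotes a sequence of $R_N$-pseudo-orbits with $R_N \to \infty$ and $y_N(1) \to y_\infty \in M$.

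\begin{definition}
Let $C$ be a rational $m$-plane transverse to $y_\infty$. A sequence $x_N \to y_\infty$ \emph{tracks $y_N$ along $C$} if, for every compact $\cK \subset M_C$,
\[
  \sup\{d(y_N(\gamma), \gamma x_N) : \gamma \in \Gamma_C,\ \gamma x_N \in \cK\} \longrightarrow 0.
\]
When $m = k = 2$, we only require this with $\Gamma_C$ replaced by each of its finitely generated subgroups.
\end{definition}

\begin{lem}\label{lem:transport}
Fix $s \in \Gamma$. If $x_N$ tracks $s \cdot y_N$ along $C$, then $s^{-1}x_N$ tracks $y_N$ along $s^{-1}C$.
\end{lem}

\begin{proof}
Conjugation by $s^{-1}$ takes $\Gamma_C$ to $\Gamma_{s^{-1}C}$, and $y_N(s^{-1}\gamma s)$ is within $q^{-R_N}$ of $s^{-1}(s \cdot y_N)(\gamma)$ once $s \in S_{R_N}$.
\end{proof}

\begin{prop}\label{prop:chart}
For $R \ge 3n$, we can assign to each $y \in Y_R$ with $y(1) \in B$ a point $X(y) \in B$ within $q^{-R}$ of $y(1)$, in such a way that $X(y_N)$ tracks $y_N$ along $C_0$ whenever $y_\infty \in B$.
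\end{prop}

We prove this here for $m \ge 3$, and in Section~\ref{sec:quadric} for $m = k = 2$.

\begin{proof}[Proof for $m \ge 3$]
Let $L$ be a basic lattice and $z \in \Mat_{m \times k}(K)$. Say that $\gamma \in \Gamma_{C_0}$ is \emph{adapted} to $(L,z)$ if its linear part takes $L$ to $\cO^m$ and $\gamma z \in B$. Adapted elements exist, and any two differ on the left by an element of $\SL_n(\F_q)$. So the condition
\[
  d(y(\gamma), \gamma z) \le q^{-R}
\]
does not depend on the choice of adapted $\gamma$. Let $Z'(L)$ be the set of $z$ satisfying it. This is a union of classes modulo $t^{-R}L$. We check that the sets $Z(L) = t^RZ'(L)$ satisfy the hypotheses of Proposition~\ref{prop:gluing}.

Suppose that $z,z' \in Z'(L)$ are congruent modulo $t^{3-R}L$. Then the same $\gamma$ is adapted to both. The points $\gamma z$ and $\gamma z'$ are within $q^{-R}$ of $y(\gamma)$, so $z \equiv z' \pmod{t^{-R}L}$. This is (Z1).

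Now let $z \in Z'(L)$, with $\gamma$ adapted. Then $y(\gamma) \in B$, and $z' = \gamma^{-1}y(\gamma)$ is congruent to $z$ modulo $t^{-R}L$. Let $L' \supset t^{-3}L$ be basic, let $\gamma'$ be adapted to $(L',z')$, and put $s = \gamma'\gamma^{-1}$. The linear part of $s$ has norm at most $q^3$. So does its translation part, because $s$ takes the point $y(\gamma)$ of $B$ into $B$. Hence $s \in S_{3n}$, and
\[
  d(y(\gamma'), \gamma'z') = d(y(s\gamma), s\,y(\gamma)) \le q^{-R}.
\]
This is (Z2).

Since $y(1) \in Z'(\cO^m)$, Proposition~\ref{prop:gluing} gives a point $X(y)$ within $q^{-R}$ of $y(1)$ and lying in every $Z'(L)$. That is,
\begin{equation}\label{eq:chart}
  d(y(\gamma), \gamma X(y)) \le q^{-R} \qquad \text{whenever } \gamma \in \Gamma_{C_0} \text{ and } \gamma X(y) \in B.
\end{equation}
A compact subset of $M_{C_0}$ is covered by finitely many translates $B + b$ with $b \in \Mat_{m \times k}(A)$. The corresponding translations lie in $S_{R_N}$ for large $N$, so \eqref{eq:chart} implies that $X(y_N)$ tracks $y_N$.
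\end{proof}

\begin{cor}\label{cor:exist}
Along every rational $m$-plane $C$ transverse to $y_\infty$, some sequence tracks $y_N$.
\end{cor}

\begin{proof}
Choose $s \in \Gamma$ with $sC = C_0$ and $sy_\infty \in B$, and take $s^{-1}X(s \cdot y_N)$ for large $N$.
\end{proof}

\subsection{Changing the cusp}

\begin{lem}\label{lem:unique}
Let $m \ge 3$. If $x_N$ and $x'_N$ track $y_N$ along $C$ and $C'$ respectively, then $x_N = x'_N$ for all large $N$.
\end{lem}

\begin{proof}
Rational bases of $C$ and $C'$ both project to bases of $K^n/y_\infty$. Exchanging one vector at a time, we join $C$ to $C'$ by a chain of rational $m$-planes transverse to $y_\infty$, in which consecutive terms share $m-1$ basis vectors. By Corollary~\ref{cor:exist}, we may therefore assume that $\dim(C \cap C') \ge m-1$. By Lemma~\ref{lem:transport}, we may also assume that $C = C_0$ and that $C'$ contains the span $W$ of the last $m-1$ standard basis vectors.

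View $x_N$ and $x'_N$ as $m \times k$ matrices. Suppose that, along a subsequence, their $i$th rows differ. The difference tends to zero, so there is $a_N \in A$ such that $a_N$ times this difference has norm exactly $1$. Since $m \ge 3$, there is a row index $j \notin \{1,i\}$. Let $\gamma_N \in \Gamma_{C_0}$ add $a_N$ times row $i$ to row $j$, and then translate row $j$ so that the $j$th row of $\gamma_Nx_N$ has norm at most $1$. For large $N$,
\[
  \|\gamma_Nx_N - \gamma_Nx'_N\| = 1.
\]

The image of $\gamma_N - 1$ lies in $W$, so $\gamma_N \in \Gamma_C \cap \Gamma_{C'}$. The sequences $\gamma_Nx_N$ and $\gamma_Nx'_N$ are bounded, and their limit points differ from $y_\infty$ only in row $j$. Such a limit point has the same image in $K^n/W$ as $y_\infty$, so it is transverse to both $C$ and $C'$. The definition of tracking now shows that both sequences are asymptotic to $y_N(\gamma_N)$. This is a contradiction.
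\end{proof}

\begin{prop}\label{prop:grass}
Theorem~\ref{thm:shadowing} holds for $M = \Gr_k$ when $m \ge 3$.
\end{prop}

\begin{proof}
For each $y \in Y_R$ choose $w \in \SL_n(\F_q)$ with $w\,y(1) \in B$, and put $x(y) = w^{-1}X(w \cdot y)$. Then $d(x(y), y(1)) \le q^{-R}$. We claim that, for large $R$,
\[
  x(s \cdot y) = s\,x(y) \qquad \text{for all } y \in Y_R,\ s \in S_1.
\]
If not, take counterexamples $y_N$ with $R_N \to \infty$. Pass to a subsequence along which $s$ and the two choices of $w$ are constant and $y_N(1)$ converges. By Lemma~\ref{lem:transport}, each of $x(y_N)$ and $s^{-1}x(s \cdot y_N)$ tracks $y_N$ along some rational plane. This contradicts Lemma~\ref{lem:unique}.

Since $S_1$ generates $\Gamma$, we get $\gamma\,x(y) = x(\gamma \cdot y)$ for all $\gamma$, and this point is within $q^{-R}$ of $y(\gamma)$.
\end{proof}

\section{The Klein quadric}\label{sec:quadric}

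In this section $m = k = 2$, so $M$ is a quadric in $\P^5 = \P(\bigwedge^2K^4)$. Here Proposition~\ref{prop:gluing} is unavailable, and it will not be immediate that different cusps select the same point. Instead they will select concurrent lines in $\P^5$. We show that the point of concurrency is equivariant, and only afterwards that it lies on the quadric.

\subsection{Commuting hyperbolic elements}

The matrix $h = \left(\begin{smallmatrix} t & -1 \\ 1 & 0\end{smallmatrix}\right)$ is diagonalized by an element of $\GL_2(\cO)$, and its eigenvalues have absolute values $q^{\pm1}$. Let $u_1,u_2 \in \Gamma_{C_0}$ be the linear maps $X \mapsto hX$ and $X \mapsto Xh^{-1}$. For $u = u_1$ or $u_2$, we have a splitting $\Mat_2(K) = E^+ \oplus E^-$ such that the norm of a matrix is the maximum of the norms of its components, and $u$ multiplies norms on $E^\pm$ by $q^{\pm1}$.

Let $\Delta_u$ be the group generated by $u$ and the translations. We say that $X \in B$ is a \emph{$(u,\eps)$-shadow} of a pseudo-orbit $y$ if $d(y(\gamma), \gamma X) \le \eps$ for all $\gamma \in \Delta_u$ with $\gamma X \in B$.

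\begin{lem}\label{lem:anosov}
Let $R \ge 2$, and let $y \in Y_R$ with $y(1) \in B$. Then $y$ has a $(u,q^{-R})$-shadow $X_u(y)$, and this is its only $(u,q^{-1})$-shadow.
\end{lem}

\begin{proof}
Any point of $B$ is taken into $B$ by an element of $S_2 \cap \Delta_u$ with linear part $u$, and also by one with linear part $u^{-1}$. So there are $\gamma_j \in \Delta_u$, for $j \in \Z$, with linear part $u^j$, such that $\gamma_0 = 1$, $y(\gamma_j) \in B$, and $s_j = \gamma_{j+1}\gamma_j^{-1} \in S_2$. The errors $\eta_j = y(\gamma_{j+1}) - s_jy(\gamma_j)$ have norm at most $q^{-R}$. The matrices
\[
  \xi_j = \sum_{i \ge j} u^{j-1-i}\eta_i^+ - \sum_{i < j} u^{j-1-i}\eta_i^-
\]
also have norm at most $q^{-R}$, and $\xi_{j+1} = u\xi_j - \eta_j$. Thus $X = y(1) + \xi_0$ satisfies $\gamma_jX = y(\gamma_j) + \xi_j$ for all $j$. Any $\gamma \in \Delta_u$ with $\gamma X \in B$ is some $\gamma_j$ followed by a translation in $\Mat_2(\F_q)$. So $X$ is a $(u,q^{-R})$-shadow.

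If $X' \ne X$ were another $(u,q^{-1})$-shadow, then $0 < \|X - X'\| < 1$, so $\|u^j(X - X')\| = 1$ for some $j$. The points $\gamma_jX$ and $\gamma_jX'$ would then lie in $B$ at distance $1$, while both are within $q^{-1}$ of $y(\gamma_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chart} for $m = k = 2$]
We take $X(y) = X_{u_1}(y)$. Let $\Sigma$ be a finite symmetric subset of $\SL_2(A) \times \SL_2(A)$ which contains $1$, $u_1$ and $u_2$, and whose elements each lie in one of the two factors. Call $\sigma \in \Gamma_{C_0}$ a \emph{step} if its linear part is in $\Sigma$ and $\sigma B \cap B \ne \emptyset$. There are finitely many steps. We take $R$ large in terms of $\Sigma$.

Let $u \in \{u_1,u_2\}$ and $X = X_u(y)$. Let $\sigma$ be a step whose linear part commutes with $u$, and suppose $\sigma X \in B$. Then $y(\sigma) \in B$, and we claim that
\begin{equation}\label{eq:step}
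  X_u(\sigma \cdot y) = \sigma X.
\end{equation}
To see this, let $\gamma \in \Delta_u$ with $\gamma\sigma X \in B$. Choose $\gamma' \in \Delta_u$ with the same linear part as $\gamma$ and with $\gamma'X \in B$. Then $\sigma' = \gamma\sigma\gamma'^{-1}$ is a step. For large $R$, the point $y(\gamma\sigma) = y(\sigma'\gamma')$ is therefore within $q^{-1}$ of $\sigma'\gamma'X = \gamma\sigma X$. So $\sigma X$ is a $(u,q^{-1})$-shadow of $\sigma \cdot y$, and \eqref{eq:step} follows from Lemma~\ref{lem:anosov}.

If $\gamma X \in B$ and the linear part of $\gamma$ is a word in $\Sigma$, then $\gamma$ is a product of steps, with the linear parts prescribed by this word, all of whose partial products keep $X$ in $B$. Apply this with $u = u_1$ to elements of $\Delta_{u_2}$. By \eqref{eq:step}, we get $\gamma X = X_{u_1}(\gamma \cdot y)$, which is within $q^{-R}$ of $y(\gamma)$. Hence $X_{u_1}(y)$ is a $(u_2,q^{-R})$-shadow, and $X_{u_1}(y) = X_{u_2}(y)$.

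The linear part of each step commutes with $u_1$ or $u_2$, so \eqref{eq:step} now holds for all steps. By the same reasoning, \eqref{eq:chart} holds for all $\gamma$ with linear part in $\langle\Sigma\rangle$. Since $\Sigma$ was arbitrary, we conclude as in the case $m \ge 3$.
\end{proof}

\subsection{Concurrent lines}

For transverse planes $C,x \in M$, let $\overline{Cx}$ be the line joining them in $\P^5$. This line is not contained in the quadric, so it meets the quadric only in $C$ and $x$. In particular, if $C \ne C'$ are both transverse to $x$, then $\overline{Cx} \cap \overline{C'x} = \{x\}$.

\begin{lem}\label{lem:meet}
Suppose that $x_N$ and $x'_N$ track $y_N$ along $C$ and $C'$, and that $C$ is transverse to $C'$. Then for large $N$, the lines $\overline{Cx_N}$ and $\overline{C'x'_N}$ meet in exactly one point, and these points converge to $y_\infty$.
\end{lem}

\begin{proof}
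Use $A$-bases of $C' \cap A^4$ and $C \cap A^4$ as coordinates on $K^4 = C' \oplus C$. Taking graphs identifies $M_C \cap M_{C'}$ with $\GL_2(K)$. The block diagonal group $\SL_2(A) \times \SL_2(A)$ acts by $X \mapsto gXg'^{-1}$, and it has a congruence subgroup $\Delta$ contained in $\Gamma_C \cap \Gamma_{C'}$. Let $X,X'$ be the matrices of $x_N,x'_N$. For large $N$ they lie in a fixed compact subset of $\GL_2(K)$. In what follows, all constants, finite sets and compact sets are independent of $N$.

Let $\mathcal T$ be the Bruhat--Tits tree of $\SL_2(K)$ (see \cite{Ser80}), with base vertex $o = [\cO^2]$. Define the \emph{height} of a vertex of type $(d_1,d_2)$ to be $d_1 - d_2$. By Lemma~\ref{lem:pivot}, a vertex of positive height has one neighbor of height one greater, and its other neighbors have height one less. The vertices of height zero form the orbit $\SL_2(A)o$, and their neighbors have height one.

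Starting with any edge at $o$, we build a ray $o = v_0, v_1, \dots$ along which the heights of $v_j$ and $Xv_j$ stay bounded. At each later step there are $q \ge 2$ ways to continue. If the larger of the two heights is positive, we choose a continuation which lowers it. Then the sum of the two heights does not increase, except when it goes from $0$ to $2$.

Choose $g_j,g'_j \in \SL_2(A)$ so that $g'_jv_j$ and $g_jXv_j$ are within bounded distance of $o$, with $g_0 = g'_0 = 1$. The elements $g_{j+1}g_j^{-1}$ and $g'_{j+1}{g'_j}^{-1}$ lie in a fixed finite set, which generates a group $F$. The group $\Delta \cap (F \times F)$ has finite index in $F \times F$, so it is finitely generated. After multiplying on the left by coset representatives, we may assume that it contains each $\gamma_j = (g_j,g'_j)$. The elements $\gamma_{j+1}\gamma_j^{-1}$ still lie in a fixed finite set $\Phi$. The matrices $\gamma_jX = g_jX{g'_j}^{-1}$ move $o$ a bounded distance and have the same determinant as $X$. So they lie, together with $X'$, in a fixed compact open set $\cK \subset \GL_2(K)$.

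We claim that for large $N$, we have $\gamma_jX' \in \cK$ for all $j$. If $\gamma_jX' \in \cK$, then $\gamma_{j+1}X'$ lies in the compact set $\Phi\cK$. By tracking, $\gamma_{j+1}X'$ and $\gamma_{j+1}X$ are both close to $y_N(\gamma_{j+1})$, with an error tending to zero uniformly in $j$. As $\cK$ is compact and open, this forces $\gamma_{j+1}X' \in \cK$.

It follows that $Xv_j$ and $X'v_j$ stay a bounded distance apart, so $X^{-1}X'$ fixes the endpoint of the ray. Three different initial edges give three fixed points in $\P^1(K)$. Hence $X' = aX$ for a scalar $a$.

The Pl\"ucker vector of the graph of $aX$ has the form
\[
  \omega_{C'} + a\,\omega_X + a^2(\det X)\,\omega_C,
\]
where $\omega_C,\omega_{C'}$ represent $C,C'$ and $\omega_X$ does not depend on $a$. So $x'_N$ lies in the span of $C$, $C'$ and $x_N$, and the two lines are coplanar. They converge to distinct lines which meet at $y_\infty$, and the lemma follows.
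\end{proof}

\begin{lem}\label{lem:concurrent}
Suppose that $x^i_N$ tracks $y_N$ along $C_i$, for $i = 1, \dots, r$. Then for large $N$ the lines $\overline{C_ix^i_N}$ have a common point.
\end{lem}

\begin{proof}
Since rational planes are dense, we can choose four of them, $D_1, \dots, D_4$, which are linearly independent in $\P^5$ and transverse to each other, to every $C_i$, and to $y_\infty$. Corollary~\ref{cor:exist} gives a tracking sequence along each $D_j$, and hence four lines. By Lemma~\ref{lem:meet}, for large $N$ any two of these lines meet in exactly one point. They do not lie in a projective plane, so they all pass through one point $\omega$.

Each line $\overline{C_ix^i_N}$ meets all four. If it missed $\omega$, all four would lie in the plane spanned by it and $\omega$.
\end{proof}

\begin{prop}\label{prop:klein}
Theorem~\ref{thm:shadowing} holds for $M = \Gr_2(K^4)$.
\end{prop}

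\begin{proof}
Partition $M$ into finitely many compact open pieces, small enough that for each piece $P$ there are $s_1,s_2 \in \Gamma$ with $s_iP \subset B$ and with the planes $C_i = s_i^{-1}C_0$ transverse to each other. For large $R$ and $y \in Y_R$ with $y(1) \in P$, put $x^i(y) = s_i^{-1}X(s_i \cdot y)$.

By Lemmas~\ref{lem:transport} and~\ref{lem:meet} and the compactness of $P$, for large $R$ the two lines $\overline{C_i\,x^i(y)}$ meet in exactly one point $\omega(y) \in \P^5$. Moreover,
\[
  \sup_{y \in Y_R} d(\omega(y), y(1)) \longrightarrow 0 \qquad \text{as } R \to \infty.
\]

We claim that for large $R$ we have $\omega(s \cdot y) = s\,\omega(y)$ for all $y \in Y_R$ and $s \in S_1$. If not, take counterexamples $y_N$. We may assume that $s$ is constant, that $y_N(1)$ converges, and that the pieces containing $y_N(1)$ and $y_N(s)$ are constant. By Lemma~\ref{lem:transport}, each of $\omega(y_N)$ and $s^{-1}\omega(s \cdot y_N)$ is the unique common point of two lines of the kind in Lemma~\ref{lem:concurrent}. All four lines are concurrent for large $N$, so the two points coincide, a contradiction.

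Thus $\gamma\,\omega(y) = \omega(\gamma \cdot y)$ for every $\gamma \in \Gamma$. Given $\eps \le \eps_0$, this point is within $\eps$ of $y(\gamma) \in M$ once $R$ is large. By Corollary~\ref{cor:expansive}(2), $\omega(y)$ lies in $M$, and it is the required point.
\end{proof}

\section{Stability in higher rank}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:shadowing}]
Propositions~\ref{prop:grass} and~\ref{prop:klein}, together with duality, prove the theorem for all Grassmannians. Now let $M$ be a general flag boundary and let $\eps \le \eps_0$. The components $y_1, \dots, y_r$ of an $R$-pseudo-orbit in $M$ are $R$-pseudo-orbits in Grassmannians. So for large $R$ there are subspaces $V_i$ with $d(y_i(\gamma), \gamma V_i) \le \eps$ for all $\gamma$. Since $y_i(\gamma) \subset y_{i+1}(\gamma)$, Corollary~\ref{cor:expansive}(1) shows that $V_i \subset V_{i+1}$. The flag $(V_1, \dots, V_r)$ is the required point.
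\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Combine Theorem~\ref{thm:shadowing} with Proposition~\ref{prop:walters}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sft}]
By Corollary~\ref{cor:expansive}(1), recording itineraries through the partition of $M$ into closed balls of radius $\eps_0$ conjugates the action to a subshift. It is minimal by Lemma~\ref{lem:minimal}.

A subshift over a finitely generated group has finite type if and only if it has the pseudo-orbit tracing property \cite{CL18}. Since $S_1$ generates $\Gamma$, this property is equivalent to the conclusion of Theorem~\ref{thm:shadowing}. So it holds for $n \ge 4$. It fails for $n = 3$, by Proposition~\ref{prop:walters} and Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
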